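\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\qBr}{{}_q\!\Br}

\title{Short Symbol Presentations in the Brauer Group of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be an odd prime and let $E$ be an elliptic curve over a field containing a primitive $q$-th root of unity. We show that every $q$-torsion class in $\Br(E)$ is, up to a constant class, a sum of at most $(q^2-1)/4$ symbols, and of at most $(q^2-1)/6$ symbols if $q\equiv 1 \bmod 3$. The previous general bound was $2(q^2-1)$. The saving comes from the Riemann--Roch theorem on an auxiliary hyperelliptic curve. We also give generators and a complete set of relations for every Galois action on the $q$-torsion of $E$. For $q=3$ and $q=5$, and for every odd $q$ in characteristic $q$, we obtain the optimal bound of one symbol.
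\end{abstract}

\maketitle

\section{Introduction}

To evaluate a Brauer class at the points of a variety, for instance in a Brauer--Manin computation, one needs an explicit representative. Over a field $F$ containing a primitive $q$-th root of unity $\rho$, the simplest representatives are the symbol algebras
$$(a,b)=F\langle x,y : x^q=a,\ y^q=b,\ xy=\rho yx\rangle .$$
Their classes generate the $q$-torsion $\qBr(F)$ by the theorem of Merkurjev and Suslin \cite{MS}. The least number of symbols needed to express a class is its \emph{symbol length}. We study this number for the classes in $\qBr(E)\subset \Br(k(E))$, where $E$ is an elliptic curve over $k$ and $q$ is an odd prime.

Generators and relations for the $2$-torsion were found by Chernousov and Guletski\u{\i} \cite{CG}, and Creutz and Viray treated hyperelliptic curves \cite{CV}. For odd $q$, Ure \cite{Ure} gave an algorithm producing elements of $\qBr(E)$, together with sufficient conditions for their triviality. She deduced the bound $2(q^2-1)$ for the symbol length of $\qBr(E)/\qBr(k)$. Let $G$ be the image of the Galois representation on $M=E[q]$. When $q\nmid |G|$ and $|G|>2$, Attanasio, Choi, Mandelshtam and Ure \cite{ACMU} obtained the bound $(1-1/d)|G|$ for any order $d>1$ of a subgroup of $G$. This gives $q+1$ when $G$ normalizes a Cartan subgroup. Their results do not cover the generic case $G=SL_2(\F_q)$, where $2(q^2-1)$ is the best earlier bound that we know of.

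Evaluation at the origin gives a decomposition
$$\qBr(E)=\qBr(k)\oplus I,$$
where $I$ consists of the classes vanishing at $0$. We call the classes in $\Br(k)$ \emph{constant}. Our first three theorems are proved under the hypothesis of \cite{Ure}:
\begin{equation}\tag{H}
\text{$\operatorname{char}k\neq q$, and $k$ contains a primitive $q$-th root of unity $\rho$.}
\end{equation}

We begin with a presentation of $I$. Let $M^\circ$ be the set of points of order $q$ in $E(k^s)$. Let $R$ be the \'etale $k$-algebra of Galois-equivariant maps $M^\circ\to k^s$, and put $R(E)=R\otimes_k k(E)$. Fix a uniformizer in $k(E)$ at each point of $E(k)$. For $T\in M^\circ$, let $t_T$ be the function with divisor $q(T)-q(0)$ and leading coefficient $1$ at $0$. These functions define an element $t\in R(E)^\times$. Their leading coefficients at a point $X\in E(k)$ define an element $t(X)\in R^\times$. Write the Weil pairing as $e(T,S)=\rho^{\langle T,S\rangle}$ with $0\le \langle T,S\rangle<q$. For $a\in R^\times$, define $\widehat a\in R^\times$ by
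$$\widehat a(S)=\prod_{T\in M^\circ}a(T)^{\langle T,S\rangle}.$$

\begin{thm}\label{thm:pres}
Assume \textup{(H)}. The elements of $I$ are exactly the classes
$$\Phi(a)=\Cor_{R(E)/k(E)}(a,t),\qquad a\in R^\times .$$
The class $\Phi(a)$ is trivial if and only if $\widehat a\equiv t(X) \bmod (R^\times)^q$ for some $X\in E(k)$.
\end{thm}

When $q$ divides $|G|$, this includes classes that are absent from the list in \cite{Ure}; see Section \ref{ex:missing}. To state our bounds, define
$$\lambda(m)=\begin{cases}
1 & \text{if } m=1,2,\\
m/4 & \text{if $m\geq 4$ is a power of $2$},\\
\frac{\lcm(m,2)}{4}\left(1-\frac1\ell\right) & \text{if $\ell$ is the least odd prime factor of $m$}.
\end{cases}$$
The main result is the following.

\begin{thm}\label{thm:main}
Assume \textup{(H)} and let $q\geq5$. Every element of $I$ is a sum of at most
$$N_q=(q+1)\,\lambda(q-1)$$
symbols over $k(E)$. One has $N_q\le (q^2-1)/4$ for all such $q$, and $N_q=(q^2-1)/6$ if $q\equiv1\bmod 3$.
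\end{thm}

Smaller Galois images give smaller bounds.

\begin{thm}\label{thm:small}
Assume \textup{(H)} and $G\ne SL_2(\F_q)$. Let $m$ be the largest divisor of $|G|$ prime to $q$. Then the symbol length of $\qBr(E)/\qBr(k)$ is at most $\lambda(m)$.
\end{thm}

Thus one symbol suffices if $m\in\{1,2,3,4,6\}$. The bound is at most $(q+1)/2$ if $G$ normalizes a Cartan subgroup, and at most $(q-1)/4$ if $q\ge5$ and $E$ has a $k$-rational $q$-isogeny. In the following cases, which include the characteristic excluded by (H), we reach the optimal bound without any assumption on $G$.

\begin{thm}\label{thm:opt}
Let $k$ be any field.
\begin{enumerate}
\item[(a)] Every class in $\qBr(E)$ differs by a constant $q$-torsion class from a class whose index over $k(E)$ divides $q$.
\item[(b)] Suppose that $\operatorname{char}k=q$, or that \textup{(H)} holds and $q\in\{3,5\}$. Then every class in $\qBr(E)/\qBr(k)$ is represented by one symbol, and every element of $I$ is a sum of two symbols.
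\end{enumerate}
\end{thm}

In characteristic $q$, a symbol means an Artin--Schreier algebra $[a,b)$ of degree $q$. In characteristic different from $q$, part (a) is a reformulation of known properties of O'Neil's period-index obstruction \cite{ON}. Cyclicity of that obstruction under assumptions on $M$ is studied in \cite{AA,MR}. The cases $q=3,5$ of (b) follow from (a) and the theorems of Wedderburn and of Belmans and Van den Bergh \cite{BV}.

One would like to know whether one symbol always suffices modulo constants. Under (H) we neither prove nor disprove this for $q\geq7$, and our general bound is still quadratic in $q$. By Theorem \ref{thm:opt}(a), a counterexample would give a noncyclic division algebra of prime degree. The existence of such an algebra is an open problem of Albert.

The main step in the proofs concerns an arbitrary field. Corestricting a symbol can multiply its length by the degree of the extension. We avoid part of this cost by writing the corestriction as the value of one unramified symbol at a divisor on a hyperelliptic curve. Riemann--Roch then lowers the degree of the divisor to the genus. As a by-product, over a field containing $\rho$, a class of exponent $q$ split by a Galois extension with group $\Z/q\rtimes\Z/m$ (faithful action) has symbol length at most $\lambda(m)$. The cases $m=2,3,4,6$ are due to Rowen and Saltman \cite{RS82,RS96}; see also \cite{MT}. The matrices that produce the curve are of the kind used in the lattice models of Faddeev and Volkov \cite{FV}. The passage to a spectral curve with a divisor is a standard device in integrable systems, as in \cite{GK}.

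\medskip
\noindent\textbf{Notation.}
For a field $F$, we write $F^s$ for a separable closure and $G_F$ for $\Gal(F^s/F)$. Brauer groups are written additively. Cohomology is flat cohomology, which agrees with \'etale cohomology for smooth coefficients. We put $\kappa_i(F)=K_i^M(F)/q$ and denote norm maps by $N$. If $\rho\in F$ and $a\in F^\times$, then $\chi_a\in H^1(F,\Z/q)$ is the Kummer character determined by $a$ and $\rho$.

\section{The Algorithm}

We describe the procedure behind Theorem \ref{thm:main} in the generic case $G=SL_2(\F_q)$, $q\ge5$. The proofs, for arbitrary $G$, are in Sections \ref{sec:coprime} and \ref{sec:general}. In the generic case $R=k(T)$ is a field, and each $n\in\F_q^\times$ gives an automorphism $\sigma_n$ of $R$ with $\sigma_n(T)=nT$. The input is $a\in R^\times$. The output is a list of at most $N_q$ symbols with sum $\Phi(a)$.

\begin{enumerate}
\item Choose $\omega\in\F_q^\times$ whose order $\ell$ is the least odd prime factor of $q-1$. If there is no such factor, choose $\omega$ of order $4$. Put $H=\langle -1,\omega\rangle$, $F=R^H(E)$ and $\sigma=\sigma_\omega$. We first compute $\beta=\Cor_{R(E)/F}(a,t)$.
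\item Put $y=t\prod_{n\in H}\sigma_n(a)^n$, with exponents lifted to $\Z$, and $u=y/\sigma_{-1}(y)$. Over $R(E)$ one has $(u,\sigma u)=4(\omega-\omega^{-1})\beta$.
\item If $\omega$ has order $4$, two applications of Lemma \ref{lem:dihedral} write $\beta$ as one symbol. Go to step (5).
\item Otherwise put $u_i=\sigma^i(u)$, after moving $u$ into general position as in Section \ref{sec:proofplane}. Let $h(z)\in F[z]$ be the trace, and $(A,B)$ the first row, of
$$\begin{pmatrix}1&u_1\\ z/u_1&1\end{pmatrix}\cdots\begin{pmatrix}1&u_\ell\\ z/u_\ell&1\end{pmatrix}.$$
The points $B(z)=0$, $w=A(z)$ lie on the curve $w^2-h(z)w+(1-z)^\ell=0$. The sum of the norms to $F$ of the symbols $(z,w)$ at these points is $8\ell^2\frac{1-\omega}{1+\omega}\beta$. The divisor reduction in Lemma \ref{lem:curve} rewrites it with $(\ell-1)/2$ symbols.
\item Corestrict from $F$ to $k(E)$ by the algorithm of Rosset and Tate.
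\end{enumerate}

\section{Background}

Since $q$ is odd, $\{x,-1\}=\{x,x\}=0$ in $\kappa_2(F)$. If $\rho\in F$, we identify $\kappa_2(F)$ with $\qBr(F)$ by $\{a,b\}\mapsto(a,b)$ \cite{MS}. Norms for separable extensions then correspond to corestrictions. A multiple of a symbol is a symbol, so multiplication by an element of $\F_q^\times$ preserves symbol length. We use two standard results.

\begin{itemize}
\item \emph{Rosset--Tate} \cite[Section 3]{RT}. For a finite field extension $F'/F$, the norm of a symbol in $\kappa_2(F')$ is a sum of at most $[F':F]$ symbols.
\item \emph{Reciprocity} \cite[Proposition 2.2]{Rost}. If $\mathcal F/F$ is a function field in one variable and $\gamma\in\kappa_3(\mathcal F)$, then $\sum_vN_{F(v)/F}(\partial_v\gamma)=0$, where $v$ runs through the places of $\mathcal F/F$.
\end{itemize}
Here the residue is normalized by $\partial_v\{\pi,x,y\}=\{\bar x,\bar y\}$ for a uniformizer $\pi$ and units $x,y$.

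For the rest of this section $k$ is arbitrary. Let $\tau\in H^1(E,M)$ be the class of the torsor $[q]\colon E\to E$. Its fiber at $X\in E(k)$ is the Kummer class $\delta(X)\in H^1(k,M)$. Cup products of classes with coefficients in $M$ are taken with respect to $e$ and regarded as Brauer classes. On $H^1$ this product is symmetric, because $e$ is alternating.

\begin{prop}\label{prop:eps}
The map $\epsilon\colon H^1(k,M)\to\qBr(E)$, $\xi\mapsto\xi\cup\tau$, has image $I$ and kernel $\delta(E(k))$.
\end{prop}

\begin{proof}
This is known, see \cite[Chapter 4]{Sko}. We recall the argument in a form valid in every characteristic. Let $p\colon E\to\Spec k$ be the structure map. We have $\Br(E_{k^s})=0$ by \cite[Corollaire 5.8]{Gro}, and $p$ has the zero section. The Leray spectral sequence therefore gives an isomorphism
$$r\colon I\to{}_qH^1(k,\Pic_{E/k})={}_qH^1(k,E).$$
The image of $\epsilon$ lies in $I$, since $\tau$ is trivial at $0$.

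The class $\tau$ and the pairing $e$ define a morphism $M\to Rp_*\mathbb G_m[1]$ that induces $\pm\epsilon$ on $H^1(k,-)$. On cohomology sheaves it induces the map $M\to\Pic_{E/k}$ sending $T$ to the pushout of the torsor along $e(-,T)$. By the definition of the Weil pairing, this is the inclusion $M\subset E=\Pic^0_{E/k}$ up to sign. Hence $r\circ\epsilon$ is, up to sign, the natural map $H^1(k,M)\to{}_qH^1(k,E)$. By the Kummer sequence, that map is onto and has kernel $\delta(E(k))$.
\end{proof}

\begin{cor}\label{cor:square}
Every element of $I$ has the form $\eta\cup\eta-\xi\cup\xi$ with $\xi\in H^1(k,M)$ and $\eta=\xi+\tau$.
\end{cor}

\begin{proof}
Since $[-1]^*\tau=-\tau$, the automorphism $[-1]$ acts as $-1$ on $I=\operatorname{im}\epsilon$. The class $\tau\cup\tau$ lies in $I$ and is fixed by $[-1]$, so it is zero. Thus $\eta\cup\eta-\xi\cup\xi=\epsilon(2\xi)$.
\end{proof}

\begin{lem}\label{lem:line}
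Let $F/k$ be a field extension and let $C\subset M_F$ be a subgroup scheme of order $q$. Let $\eta\in H^1(F,M)$ have image $b\in H^1(F,M/C)$. Then $\eta\cup\eta$ vanishes over every extension of $F$ over which $b$ vanishes.
\end{lem}

\begin{proof}
Over such an extension $\eta$ comes from a class with coefficients in $C$. It is therefore enough to see that $e$ is trivial on $C\times C$. Let $\phi\colon E\to E'=E/C$ be the quotient isogeny. Then $C=\widehat\phi(E'[q])$, and $e(S,\widehat\phi S')=e(\phi S,S')=1$ for $S$ in $C$.
\end{proof}

\begin{lem}\label{lem:factor}
Let $D$ be an \'etale group scheme of order $q$ over a field $F$, with Cartier dual $D^\vee$, and let $b\in H^1(F,D)$. Suppose that $\alpha\in\qBr(F)$ vanishes over every finite separable extension over which $b$ vanishes. Then $\alpha=b\cup a$ for some $a\in H^1(F,D^\vee)$.
\end{lem}

\begin{proof}
There is a Galois extension $L/F$ of degree dividing $q-1$ with $D_L\cong\Z/q$. The class $\alpha_L$ is split by the cyclic extension defined by $b_L$. Hence $\alpha_L=b_L\cup a'$ for some $a'\in H^1(L,\mu_q)=H^1(L,D^\vee)$. By the projection formula, $a=[L:F]^{-1}\Cor_{L/F}(a')$ has the required property.
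\end{proof}

\section{The Galois image has order prime to $q$}\label{sec:coprime}

In this section $F$ is any field of characteristic different from $q$ that contains $\rho$. We prove the following.

\begin{thm}\label{thm:plane}
Let $V$ be a $G_F$-module of dimension two over $\F_q$, with a nondegenerate invariant alternating pairing $e\colon V\times V\to\mu_q$. Suppose that the image of $G_F$ in $SL(V)$ has order $m$ prime to $q$. Then $\eta\cup\eta$ is a sum of at most $\lambda(m)$ symbols for every $\eta\in H^1(F,V)$.
\end{thm}

\subsection{An identity for one symbol}

The first lemma is an explicit form of the descent that underlies the cyclicity of dihedral algebras \cite{RS82,MT}.

\begin{lem}\label{lem:dihedral}
Let $L$ be a field and let $x,y\in L^\times$ satisfy $\{x,y\}\ne0$ in $\kappa_2(L)$. Then $\{x,y\}=\{f_1,f_2\}$, where
$$f_1=\frac{x(1+y)^2}{y(1+x)^2},\qquad f_2=\frac{x-y}{xy-1}.$$
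The substitution $(x,y)\mapsto(1/x,1/y)$ fixes $f_1$ and $f_2$. The substitution $(x,y)\mapsto(y,1/x)$ sends $(f_1,f_2)$ to $(1/f_1,-1/f_2)$.
\end{lem}

\begin{proof}
As $\{x,y\}\neq0$, none of $1+x$, $1+y$, $x-y$, $xy-1$ is zero. The Steinberg relation gives $\{a/b,a-b\}=\{a,b\}$ for distinct $a,b\in L^\times$. Use this with the two factorizations
$$f_1=\frac xy\left(\frac{1+y}{1+x}\right)^2=\frac1{xy}\left(\frac{x+xy}{1+x}\right)^2 .$$
The first gives $\{f_1,x-y\}=\{x,y\}+2\{1+y,1+x\}$. The second gives
$$\{f_1,xy-1\}=2\{x(1+y),1+x\}=2\{1+y,1+x\}.$$
Subtracting proves the identity. The last two assertions follow by substitution.
\end{proof}

\subsection{Symbols on a hyperelliptic curve}

\begin{lem}\label{lem:curve}
Let $\ell=2g+1\ge3$, and let $h\in F[z]$ satisfy $\deg h\le g$ and $h(0)=2$. Consider the affine curve
$$Z\colon\quad w^2-h(z)w+(1-z)^\ell=0 .$$
Let $\Sigma\subset\kappa_2(F)$ be the subgroup generated by the elements $N_{F'/F}\{z_0,w_0\}$, where $F'/F$ is finite, $(z_0,w_0)\in Z(F')$ and $z_0w_0\ne0$. Then every element of $\Sigma$ is a sum of at most $g$ symbols.
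\end{lem}

\begin{proof}
At $z=\infty$, the Newton polygon of the quadratic polynomial in $w$ is a single segment of non-integral slope. So the polynomial is irreducible over $F(z)$. The function field $\mathcal F=F(z,w)$ has a unique place $\infty$ above $z=\infty$. This place has degree one, and $z$ and $w$ have poles of orders $2$ and $2g+1$ there. Both functions are regular at all other places. The gaps at $\infty$ are therefore among $1,3,\dots,2g-1$, and $\mathcal F$ has genus at most $g$.

We claim that $\theta=\{z,w\}\in\kappa_2(\mathcal F)$ has trivial residue at every place. At a zero of $z$, the equation gives $(w-1)^2=0$ in the residue field, so $w$ has value $1$. At a zero of $w$, it shows that $z$ has value $1$. At $\infty$ we have $2\theta=\{z,w^2/z^\ell\}$, and $w^2/z^\ell$ has value $1$. At all other places $z$ and $w$ are units. This proves the claim.

For a place $v$ with uniformizer $\pi$, put $\theta(v)=\partial_v(\{\pi\}\cdot\theta)\in\kappa_2(F(v))$. This is the symbol formed by the leading coefficients of $z$ and $w$ at $v$. Since $\partial_v\theta=0$, we have $\partial_v(\{f\}\cdot\theta)=v(f)\theta(v)$ for all $f\in\mathcal F^\times$. By reciprocity, the homomorphism
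$$\Theta\Big(\sum n_v\,v\Big)=\sum n_v\,N_{F(v)/F}\,\theta(v)\in\kappa_2(F)$$
vanishes on principal divisors. The expression for $2\theta$ above also shows that $\Theta(\infty)=0$.

Let $\mathfrak d$ be any divisor. By Riemann--Roch, $\mathfrak d+(g-\deg\mathfrak d)\infty$ is linearly equivalent to an effective divisor $\mathfrak d'$ of degree $g$. By Rosset--Tate, $\Theta(\mathfrak d)=\Theta(\mathfrak d')$ is a sum of at most $g$ symbols.

It remains to show that $\Sigma\subset\operatorname{im}\Theta$. Given $(z_0,w_0)\in Z(F')$ with $z_0w_0\neq0$, put $F_0=F(z_0,w_0)$. Choose a place $v$ above the corresponding closed point of $Z$, which may be singular. Then $F(z_0)\subset F_0\subset F(v)$, so $[F(v):F_0]\le[\mathcal F:F(z)]=2$. Moreover
$$\Theta(v)=[F(v):F_0]\,N_{F_0/F}\{z_0,w_0\}.$$
As $q$ is odd, $N_{F'/F}\{z_0,w_0\}=[F':F_0]N_{F_0/F}\{z_0,w_0\}$ is a multiple of $\Theta(v)$.
\end{proof}

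\subsection{A product of matrices}

Let $L$ be a field. For coprime $A,B\in L[z]$ with $A(0)B(0)\ne0$, put
$$[A\,|\,B]=\sum_{\pi\mid B}v_\pi(B)\,N_{L_\pi/L}\{z\bmod\pi,\ A\bmod\pi\}\in\kappa_2(L).$$
Here $\pi$ runs through the monic irreducible factors of $B$, and $L_\pi=L[z]/(\pi)$. This is the bracket used by Rosset and Tate. It depends only on $A$ modulo $B$. If $A(0)=1$, then
\begin{equation}\label{eq:recip}
[A\,|\,B]=[B\,|\,A]+\{\lc A,\lc B\},
\end{equation}
where $\lc$ denotes the leading coefficient. Indeed, apply reciprocity to $\{B,z,A\}\in\kappa_3(L(z))$. The zeros of $B$ contribute $[A\,|\,B]$, and the zeros of $A$ contribute $-[B\,|\,A]$. The place $z=0$ contributes $-\{B(0),1\}=0$, and the place at infinity contributes $\{\lc B,\lc A\}$.

For $u_1,\dots,u_\ell\in L^\times$ and $1\le j\le \ell$, let $(A_j,B_j)$ be the first row of
$$U_j=\begin{pmatrix}1&u_1\\ z/u_1&1\end{pmatrix}\cdots\begin{pmatrix}1&u_j\\ z/u_j&1\end{pmatrix}.$$

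\begin{lem}\label{lem:matrix}
Let $\ell\ge3$ be odd. There is a nonzero Laurent polynomial $\Delta$ in $\ell$ variables over $L$ with the following property. If $\Delta(u_1,\dots,u_\ell)\ne0$, then $A_\ell$ and $B_\ell$ are coprime, $A_\ell(0)B_\ell(0)\neq0$, and
$$[A_\ell\,|\,B_\ell]=\sum_{1\le i<j\le\ell}(-1)^{i+j}\{u_i,u_j\}.$$
\end{lem}

\begin{proof}
We have $A_1=1$, $B_1=u_1$ and
\begin{equation}\label{eq:rec}
A_j=A_{j-1}+zB_{j-1}/u_j,\qquad B_j=u_jA_{j-1}+B_{j-1}.
\end{equation}
By induction,
$$A_j(0)=1,\qquad B_j(0)=u_1+\dots+u_j,\qquad B_j(1)=u_jA_j(1)=u_j\prod_{i<j}\Big(1+\frac{u_i}{u_{i+1}}\Big),$$
and $\deg A_j\le\lfloor j/2\rfloor$, $\deg B_j\le\lfloor(j-1)/2\rfloor$. Let $a_j$ and $b_j$ be the coefficients of $A_j$ and $B_j$ in these degrees. Then
\begin{align*}
a_{2i}&=b_{2i-1}/u_{2i}, & b_{2i}&=u_{2i}a_{2i-1}+b_{2i-1},\\
b_{2i+1}&=u_{2i+1}a_{2i}, & a_{2i+1}&=a_{2i}+b_{2i}/u_{2i+1}.
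\end{align*}
In particular $a_{2i}=c_{2i}$ and $b_{2i+1}=c_{2i+1}$, where $c_j=\prod_{n\le j}u_n^{(-1)^{n-1}}$.

Regard the $u_i$ as variables for a moment. The part of $b_{2i}$ not involving $u_{2i}$ is the monomial $c_{2i-1}$. The part of $a_{2i+1}$ not involving $u_{2i+1}$ is the monomial $c_{2i}$. Hence
$$\Delta=\prod_{j=1}^\ell a_j\,b_j\,B_j(0)\,B_j(1)$$
is a nonzero Laurent polynomial in every characteristic.

Assume that $\Delta(u_1,\dots,u_\ell)\ne0$. Since $\det U_j=(1-z)^j$ and $B_j(1)\neq0$, the polynomials $A_j$ and $B_j$ are coprime. Put $s_j=[A_j\,|\,B_j]$, so that $s_1=0$. For $j\geq2$, equation \eqref{eq:rec} gives
$$A_j\equiv(1-z)A_{j-1}\bmod B_j,\qquad B_j\equiv B_{j-1}\bmod A_{j-1}.$$
Using $\{z,1-z\}=0$ and applying \eqref{eq:recip} twice, we obtain
$$s_j=[A_{j-1}\,|\,B_j]=[B_{j-1}\,|\,A_{j-1}]+\{a_{j-1},b_j\}=s_{j-1}+\{a_{j-1},b_j/b_{j-1}\}.$$
Now $b_{2i}/b_{2i-1}=1+a_{2i-1}/a_{2i}$. The Steinberg relation therefore gives $\{a_{2i-1},b_{2i}/b_{2i-1}\}=\{a_{2i},b_{2i}/b_{2i-1}\}$, and two consecutive steps combine to
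$$s_{2i+1}-s_{2i-1}=\{a_{2i},b_{2i+1}/b_{2i-1}\}=\{c_{2i-1},c_{2i}\}+\{c_{2i},c_{2i+1}\}.$$
Thus $s_\ell=\sum_{j=2}^\ell\{c_{j-1},c_j\}$. Finally,
\[\{c_{j-1},c_j\}=\{c_{j-1},c_j/c_{j-1}\}=\sum_{i<j}(-1)^{i+j}\{u_i,u_j\}.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:plane}}\label{sec:proofplane}

Put $\alpha=\eta\cup\eta$. We may assume that $\alpha\neq0$, so that $F$ is infinite. Let $L/F$ be the extension cut out by $V$, and identify $\Gamma=\Gal(L/F)$ with a subgroup of $SL(V)$. Restriction to $L$ is injective on $\kappa_2(F)$.

The only involution in $SL(V)$ is $\iota=-1$. Choose a cyclic subgroup $\Gamma_0\subset\Gamma$ as follows.
\begin{itemize}
\item If $m\le2$, take $\Gamma_0=\Gamma$.
\item If $m\geq4$ is a power of $2$, take any subgroup of order $4$.
\item Otherwise let $\ell$ be the least odd prime factor of $m$, and let $\sigma\in\Gamma$ have order $\ell$. Take $\Gamma_0=\langle\sigma\rangle$ if $m$ is odd, and $\Gamma_0=\langle\sigma,\iota\rangle$ if $m$ is even.
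\end{itemize}
In each case $\lambda(m)=[\Gamma:\Gamma_0]\,\lambda(|\Gamma_0|)$. The class $[\Gamma:\Gamma_0]\alpha$ is the corestriction of the restriction of $\alpha$ to $L^{\Gamma_0}$. By Rosset--Tate we may therefore assume that $\Gamma=\Gamma_0$.

For $S\in V$ put $x_S=e(\eta_L,S)\in H^1(L,\mu_q)=L^\times/(L^\times)^q$. The map $S\mapsto x_S$ is linear and $\Gamma$-equivariant. Expanding $\eta_L$ in a basis $S,S'$ of $V$ shows that
\begin{equation}\label{eq:res}
\{x_S,x_{S'}\}\in\F_q^\times\cdot\alpha_L .
\end{equation}
If $\iota\in\Gamma$, then each $x_S$ has a representative $u\in L^\times$ with $\iota(u)=1/u$. Namely, take $u=y/\iota(y)$, where $y$ represents $x_{S/2}$. We always choose such representatives.

\smallskip
\emph{Order $1$ or $2$.} For $m=1$ the theorem is \eqref{eq:res}. For $m=2$, Lemma \ref{lem:dihedral} writes $\{x_S,x_{S'}\}$ as $\{f_1,f_2\}$ with $f_1,f_2\in F^\times$. Hence $\alpha$ is a symbol.

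\smallskip
\emph{Order $4$.} Let $\sigma$ generate $\Gamma$. It is not a scalar, so there is a basis of the form $S,\sigma S$. Let $x$ represent $x_S$ and put $y=\sigma(x)$. Then $\sigma$ sends $(x,y)$ to $(y,1/x)$. By Lemma \ref{lem:dihedral}, $2\{x,y\}=\{f_1,f_2^2\}$, and $\sigma$ inverts both $f_1$ and $f_2^2$. A second application of the lemma gives a symbol with entries in $F$. Hence $\alpha$ is a symbol.

\smallskip
\emph{Order $\ell$ or $2\ell$.} Write $\ell=2g+1$, so that $\lambda(m)=g$. Again choose a basis $S,\sigma S$. Let $u$ represent $x_S$ and put $u_i=\sigma^i(u)$. For $c\in L^\times$ we may replace $u$ by $uc^q$ if $m=\ell$, and by $u(c/\iota(c))^q$ if $m=2\ell$. Since $F$ is infinite, the elements of $\Gamma$ are algebraically independent over $L$ as functions on $L$. We can therefore choose $c$ so that $\Delta(u_1,\dots,u_\ell)\neq0$.

Let $h$ be the trace of $U_\ell$. It is fixed by $\sigma$, which permutes the factors cyclically. For $J=\left(\begin{smallmatrix}0&1\\ z&0\end{smallmatrix}\right)$ we have
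$$J\begin{pmatrix}A&B\\ C&D\end{pmatrix}J^{-1}=\begin{pmatrix}D&C/z\\ zB&A\end{pmatrix}.$$
So inverting all the $u_i$ conjugates $U_\ell$ by $J$, and
$$h=A_\ell(z;u_1,\dots,u_\ell)+A_\ell(z;u_1^{-1},\dots,u_\ell^{-1}).$$
It follows that $h$ is also fixed by $\iota$ when $m=2\ell$. Thus $h\in F[z]$. The same formula gives $\deg h\le g$ and $h(0)=2$, so Lemma \ref{lem:curve} applies to $h$.

The equation of $Z$ is the characteristic polynomial of $U_\ell$. At a root $z_0$ of $B_\ell$ the matrix $U_\ell$ is triangular, so $(z_0,A_\ell(z_0))$ is a point of $Z$. Both of its coordinates are nonzero. Consequently
\begin{equation}\label{eq:inSigma}
N_{L/F}[A_\ell\,|\,B_\ell]\in\Sigma .
\end{equation}

We now compute this element. Let $\omega^{\pm1}\in\overline{\F}_q$ be the eigenvalues of $\sigma$ on $V$. They are primitive $\ell$-th roots of unity. Since $\det\sigma=1$, the Cayley--Hamilton relation gives
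$$\sigma^iS\wedge\sigma^{i+d}S=\frac{\omega^d-\omega^{-d}}{\omega-\omega^{-1}}\;S\wedge\sigma S .$$
The same relation holds between $\{u_i,u_{i+d}\}$ and $\{u,\sigma u\}$, because the symbol is bilinear and alternating. Replacing $d$ by $\ell-d$ in the terms containing $\omega^{-d}$, we find
$$\sum_{d=1}^{\ell-1}(-1)^d(\ell-d)(\omega^d-\omega^{-d})=\ell\sum_{d=1}^{\ell-1}(-\omega)^d=\ell\,\frac{1-\omega}{1+\omega}.$$
Lemma \ref{lem:matrix} now yields
$$[A_\ell\,|\,B_\ell]=-\frac{\ell}{2+\omega+\omega^{-1}}\,\{u,\sigma u\}.$$
The coefficient lies in $\F_q^\times$. By \eqref{eq:res}, the element in \eqref{eq:inSigma} is therefore a nonzero multiple of $N_{L/F}(\alpha_L)=m\alpha$. So $\alpha\in\Sigma$, and $\alpha$ is a sum of at most $g$ symbols. \qed

\begin{cor}\label{cor:meta}
Let $D$ be a $G_F$-module of order $q$ on which $G_F$ acts through a group of order $m$, and let $b\in H^1(F,D)$. Suppose that $\alpha\in\qBr(F)$ vanishes over every finite separable extension over which $b$ vanishes. Then $\alpha$ is a sum of at most $\lambda(m)$ symbols.

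In particular, this bound holds if $\alpha$ is split by a Galois extension $F'/F$ with group $\Z/q\rtimes\Z/m$, where $\Z/m$ acts faithfully.
\end{cor}

\begin{proof}
By Lemma \ref{lem:factor}, $\alpha=b\cup a$ with $a\in H^1(F,D^\vee)$. Give $V=D\oplus D^\vee$ its standard alternating pairing and put $\eta=b+a$. Then $\eta\cup\eta=2\alpha$. Since $\rho\in F$, the Galois image on $V$ has order $m$, so Theorem \ref{thm:plane} applies.

For the last assertion, take $D=\Z/q$ with the given action, and let $b$ be the class of the cocycle $(x,y)\mapsto x$ on $\Z/q\rtimes\Z/m$. If $b$ vanishes over $F_1$, then $\Gal(F'F_1/F_1)$ is conjugate to a subgroup of $\Z/m$. So $\alpha_{F_1}$ is split by an extension of degree prime to $q$, and is zero.
\end{proof}

\section{The Galois image is arbitrary}\label{sec:general}

\subsection{Generators and relations}

Assume (H). Let $\F_q[M^\circ]$ be the permutation module on $M^\circ$. Using $\rho$, identify it with the group of maps $M^\circ\to\mu_q$. Kummer theory gives $H^1(k,\F_q[M^\circ])=R^\times/(R^\times)^q$. Consider the homomorphisms
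$$\F_q[M^\circ]\xrightarrow{\ \pi\ }M\xrightarrow{\ \nu\ }\F_q[M^\circ],\qquad \pi([T])=T,\quad \nu(T)=\sum_{S\in M^\circ}\langle T,S\rangle[S].$$
The injectivity in the next proposition is a known fact from explicit descent \cite{DSS,SS}. We include its short proof.

\begin{prop}\label{prop:onto}
On $H^1(k,-)$, the map $\pi_*$ is surjective and the map $\nu_*$ is injective.
\end{prop}

\begin{proof}
Both maps commute with restriction and corestriction. We may therefore replace $k$ by the fixed field of a Sylow $q$-subgroup of $G$. If $G$ is then trivial, both $\pi$ and $\nu$ split, and we are done.

Otherwise $G=\Gal(L/k)$ has order $q$. Choose a generator $\sigma$ and a basis $P,Q$ of $M$ with $\sigma P=P$ and $\sigma Q=P+Q$. Let $\psi\in H^1(k,\Z/q)$ be the character of $G$ with $\psi(\sigma)=1$. The connecting maps of
$$0\to\langle P\rangle\to M\to M/\langle P\rangle\to0$$
are cup products with $\pm\psi$.

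Let $\xi\in H^1(k,M)$, and write its image in $H^1(k,M/\langle P\rangle)$ as $\chi_bQ$ with $b\in k^\times$. Then $\psi\cup\chi_b=0$, so $b=N_{L/k}(x)$ for some $x\in L^\times$. The class $\xi-\Cor_{L/k}(\chi_xQ)$ has trivial image in $H^1(k,M/\langle P\rangle)$. Hence
$$\xi=\Cor_{L/k}(\chi_xQ)+\chi_aP$$
for some $a\in k^\times$. By Shapiro's lemma, the two terms come from the summands of $\F_q[M^\circ]$ spanned by the orbits of $Q$ and of $P$. So $\pi_*$ is onto.

Suppose that $\nu_*\xi=0$. Then $e(\xi,P)=0$ over $k$, so $\xi=\chi P$ for a character $\chi$. Also $e(\xi,Q)=0$ over $L$, so $\chi$ is a multiple of $\psi$. The cocycle $\psi P$ is the coboundary of $Q$. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pres}]
Let $T\in M^\circ$. The divisor $[q]^*((T)-(0))$ is principal over $k(T)$, and $t_T\circ[q]$ has leading coefficient $q^{-q}$ at $0$. Hence $t_T\circ[q]=g_T^q$ for some $g_T\in k(T)(E)$. The Weil pairing is given by $e(S,T)=g_T(X+S)/g_T(X)$ \cite[III.8]{Sil}. It follows that the $\mu_q$-torsor $e(\tau,T)$ on $E_{k(T)}$ has Kummer class $t_T$ at the generic point. Specializing this torsor at $X\in E(k)$ gives
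\begin{equation}\label{eq:nudelta}
\nu_*\delta(X)=t(X)\quad\text{in } R^\times/(R^\times)^q.
\end{equation}

For $a\in R^\times$, Shapiro's lemma gives $\pi_*(a)=\sum_T\Cor_{k(T)/k}(\chi_{a(T)}T)$, where $T$ runs through representatives of the Galois orbits in $M^\circ$. By the projection formula,
$$\epsilon(\pi_*a)=\pm\sum_T\Cor_{k(T)(E)/k(E)}(a(T),t_T)=\pm\Phi(a),$$
with a sign that depends only on conventions. Propositions \ref{prop:eps} and \ref{prop:onto} show that $\Phi$ has image $I$. They also show that $\Phi(a)=0$ if and only if $\nu_*\pi_*(a)\in\nu_*\delta(E(k))$.

The formula for $a\mapsto\widehat a$ defines a Galois-equivariant endomorphism of $(R\otimes k^s)^\times$ whose restriction to the $q$-torsion is $\nu\circ\pi$. By functoriality of the Kummer sequence, $\nu_*\pi_*(a)=\widehat a$. Together with \eqref{eq:nudelta}, this gives the stated criterion.
\end{proof}

\subsection{Symbol length}

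\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $d=2\ell$ if $q-1$ has a least odd prime factor $\ell$, and $d=4$ otherwise. Let $H\subset\F_q^\times$ be the subgroup of order $d$. It acts freely on $M^\circ$, and its action commutes with that of $G_k$. For an $H$-orbit $O$, let $k_O$ be its field of definition and let $D_O\subset M$ be the line that it spans. The group $G_{k_O}$ acts on $D_O$ through a subgroup of $H$.

The map $\pi$ factors through $\bigoplus_OD_O\to M$. By Proposition \ref{prop:onto} and Shapiro's lemma, every $\xi\in H^1(k,M)$ therefore has the form
$$\xi=\sum_O\Cor_{k_O/k}(\xi_O),\qquad \xi_O\in H^1(k_O,D_O),$$
where $O$ runs through representatives of the Galois orbits in $M^\circ/H$. Here $\sum_O[k_O:k]=(q^2-1)/d$. The projection formula gives
$$\epsilon(\xi)=\sum_O\Cor_{k_O(E)/k(E)}(\xi_O\cup\tau).$$
Apply Corollary \ref{cor:meta} over $k_O(E)$ with $b=\xi_O$. Since $\lambda(d')\le\lambda(d)$ for every divisor $d'$ of $d$, the class $\xi_O\cup\tau$ is a sum of at most $\lambda(d)$ symbols. By Rosset--Tate, $\epsilon(\xi)$ is a sum of at most
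$$\frac{q^2-1}{d}\,\lambda(d)=(q+1)\lambda(q-1)$$
symbols. This number is $\frac{q^2-1}{4}\left(1-\frac1\ell\right)$ if $d=2\ell$, and $\frac{q^2-1}4$ if $d=4$. As $I=\operatorname{im}\epsilon$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
By Corollary \ref{cor:square}, it suffices to bound the length of $\eta\cup\eta$ for $\eta\in H^1(k(E),M)$. The Galois image over $k(E)$ is again $G$. If $q\nmid|G|$, apply Theorem \ref{thm:plane}.

Suppose that $q$ divides $|G|$. Two distinct subgroups of order $q$ generate $SL_2(\F_q)$, so $G$ contains exactly one. Its fixed line $C\subset M$ is stable under $G$, and $G$ acts on $M/C$ through a group of order $m$. Now apply Lemma \ref{lem:line} and Corollary \ref{cor:meta}.
\end{proof}

\subsection{The optimal cases}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $F/k$ be a field extension, let $\eta\in H^1(F,M)$, and put $\alpha=\eta\cup\eta$. We show that the index of $\alpha$ divides $q$, and that $\alpha$ is a symbol under the hypotheses of (b). The theorem then follows from Corollary \ref{cor:square}, by taking $F=k(E)$ and $F=k$.

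Suppose that $\operatorname{char}k\ne q$. An extension of degree prime to $q$ does not change the index of $\alpha$. After such an extension, $G_F$ acts on $M$ through a $q$-group. There is then a stable line $C$ with $M/C\cong\Z/q$, and Lemma \ref{lem:line} gives a splitting field of degree dividing $q$. Hence the index of $\alpha$ over the original field divides $q$. Division algebras of degree $3$ are cyclic by Wedderburn's theorem \cite{Wed}, and those of degree $5$ are cyclic by \cite[Theorem A]{BV}. Under (H), a cyclic algebra of degree $q$ is a symbol algebra.

Suppose that $\operatorname{char}k=q$. Let $C\subset M$ be the kernel of Frobenius, and let $b$ be the image of $\eta$ in $H^1(F,M/C)$. If $E$ is supersingular, then $M/C$ is infinitesimal. In this case let $Y$ be a torsor representing $b$. If $E$ is ordinary, then $M/C$ is \'etale. Lemmas \ref{lem:line} and \ref{lem:factor} give $\alpha=b\cup a$, where $a$ has coefficients in the infinitesimal group scheme $(M/C)^\vee$. In this case let $Y$ be a torsor representing $a$.

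In both cases $Y$ is a finite, geometrically connected $F$-scheme of degree $q$, and its residue field splits $\alpha$. This field is purely inseparable over $F$ of degree at most $q$. A class split by $F(\sqrt[q]{c})$ has the form $[c',c)$ \cite[Section 9.1]{GS}. So $\alpha$ is a symbol, and its index divides $q$.
\end{proof}

\section{Examples}

\subsection{Small primes}

The table compares the bounds for the symbol length of $\qBr(E)/\qBr(k)$ that hold for all $E$ under (H).
$$\begin{array}{l|rrrrrrrr}
q&3&5&7&11&13&17&19&23\\ \hline
\text{\cite{Ure}}&16&48&96&240&336&576&720&1056\\
\text{Theorems \ref{thm:main} and \ref{thm:opt}}&1&1&8&24&28&72&60&120
\end{array}$$
If $E$ has a $k$-rational $q$-isogeny, then Theorem \ref{thm:small} gives one symbol for $q=7$ and two symbols for $q=11$ and $q=13$.

\subsection{Two symbols can be necessary in $I$}

Let $E$ be defined over an algebraically closed field $k_0$ of characteristic different from $q$, and let $P,Q$ be a basis of $M$. Put $k=k_0(a,b)$ with independent variables $a,b$. Consider
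$$\alpha=(a,t_P)+(b,t_Q)\in I.$$
The function $t_P^it_Q^j$ is a $q$-th power in $k_0(E)$ only if $iP+jQ=0$. So $t_P$ is not a $q$-th power in $F'=k_0(E)(\sqrt[q]{t_Q})$, and $(a,t_P)$ has index $q$ over $F'(a)$. By the index formula for Laurent series fields, $\alpha$ has index $q^2$ over $k_0(E)(a)((b))$. Hence $\alpha$ is not a symbol over $k(E)$. For $q=3$ and $q=5$, both numbers in Theorem \ref{thm:opt}(b) are therefore best possible.

\subsection{A Galois image of order $q$ over a number field}\label{ex:missing}

Let $k$ be a number field satisfying (H), and suppose that $L=k(M)=k(\sqrt[q]{c})$ has degree $q$ over $k$. An example with $q=3$ is $y^2=x^3+4$ over $\Q(\sqrt{-3})$, where $c=2$. Choose $P,Q$ as in the proof of Proposition \ref{prop:onto}. The classes listed for this case in \cite[Section 5.2]{Ure} have the form
\begin{equation}\label{eq:list}
(c^i,n_Q)+(a,t_P),\qquad a\in k^\times,
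\end{equation}
for a fixed function $n_Q\in k(E)^\times$. We show that they do not exhaust $I$.

Let $x\in L^\times$ and $\xi=\Cor_{L/k}(\chi_xQ)$, and suppose that $\epsilon(\xi)$ has the form \eqref{eq:list}. The first symbol vanishes over $L(E)$. By Proposition \ref{prop:eps}, we get $\xi_L\pm\chi_aP\in\delta(E(L))$. Pairing with $P$ shows that $N_{L/k}(x)$ lies in the subgroup $e(\delta(E(L)),P)$ of $L^\times/(L^\times)^q$. This subgroup is finite by the weak Mordell--Weil theorem.

On the other hand, infinitely many primes of $k$ split completely in $L$. For each of them, we can choose $x$ so that $N_{L/k}(x)$ has valuation $1$ at the primes above it. So $N_{L/k}(L^\times)$ has infinite image in $L^\times/(L^\times)^q$. Hence the classes $\Cor_{L(E)/k(E)}(x,t_Q)$ supplied by Theorem \ref{thm:pres} are not all of the form \eqref{eq:list}.

\end{document}
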